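# A second scalar product for nonsymmetric Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The nonsymmetric Jack polynomials are orthogonal for two scalar products. One is a torus integral and exists for every root system. The other, the "combinatorial" product, goes back to Dunkl and is defined by the kernel
$$\Omega_A=\prod_i(1-x_iy_i)^{-1}\prod_{i,j}(1-x_iy_j)^{-1/\alpha}.$$
Sahi [Sa1] proved orthogonality for it, computed the norms, and remarked that he knew no analog of the combinatorial product for other Weyl groups.

Mimachi and Noumi [MN] extended his theorem to Macdonald polynomials of type $A$. In type $BC$ there are *symmetric* kernels ([Ra], [KNS], [HL]). Fu and Lascoux [FL] found nonsymmetric kernels which pair the key polynomials of a classical group with those of type $A$, and [FKMO] treats specializations of Macdonald polynomials by means of Iwahori groups. We know of no nonsymmetric product kernel for generic parameters outside type $A$.

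We construct such a kernel for the six-parameter Koornwinder family, which underlies all the remaining classical types. We then prove that the exceptional types have none.

Let $n\ge2$, $0<q<1$ and $t=u^2$. Assume $|u|,|a|,|b|<1$ and $|c|,|d|<q^{1/2}$, with all parameters generic. Write $(z_1,z_2,\dots)_\infty=\prod_j\prod_{m\ge0}(1-q^mz_j)$, where an exponent $\pm$ means that both signs occur. Put
$$V(x)=\prod_{i<j}(tx_ix_j^{\pm},\,qtx_i^{-1}x_j^{\pm})_\infty,\qquad G(x;a,c)=\prod_i(ax_i,\,qa/x_i,\,cx_i^{\pm})_\infty,$$
$$\delta(x)=\prod_i(x_i^2,\,q/x_i^2)_\infty\prod_{i<j}(x_ix_j^{\pm},\,qx_i^{-1}x_j^{\pm})_\infty .$$

Let $E_\eta$, $\eta\in\mathbb Z^n$, be the monic nonsymmetric Koornwinder polynomials with parameters $q,t,a_1,\dots,a_4$. Let $\dagger$ invert all variables and parameters. The $E_\eta$ and $E_\eta^\dagger$ are biorthogonal for
$$\langle f,g\rangle_0=\int_{\mathbb T}fg\,\Delta\,dx,\qquad \Delta=\frac{\delta(x)}{V(x)G(x;a_1,a_3)G(x;a_2,a_4)},$$
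where $dx$ is normalized Haar measure on the unit torus $\mathbb T$. Unprimed objects will have $(a_1,\dots,a_4)=(a,ub,c,ud)$, and primed objects will have $(a_1,\dots,a_4)=(ua,b,uc,d)$.

Our kernel is
$$K(x,y)=\frac{V(x)V(y)\,G(x;ub,ud)\,G(y;ua,uc)}{M(x,y)},$$
$$M=\prod_{i,j}\Big(ux_iy_j,\frac{qu}{x_iy_j}\Big)_\infty\prod_{i\le j}\Big(\frac{ux_i}{y_j},\frac{uy_i}{x_j}\Big)_\infty\prod_{i>j}\Big(\frac{qux_i}{y_j},\frac{quy_i}{x_j}\Big)_\infty .$$
It defines a pairing of Laurent polynomials
$$\langle f,g\rangle=\iint_{\mathbb T\times\mathbb T}f(x)g(y)K(x,y)\Delta(x)\Delta'(y)\,dx\,dy.$$

**1.1. Theorem.** *If $\eta\ne\zeta$ then $\langle E_\eta,E'^{\dagger}_\zeta\rangle=0$.*

For $a=b$ and $c=d$ the two families coincide and the pairing is symmetric. It is then a second scalar product for a single family, in which $q$ and all three Hecke parameters remain free.

Let $W$ be the group of signed permutations, and let $\lambda$ be the partition in $W\eta$. Our second result gives the norms in terms of those for $\langle\,,\rangle_0$, which are evaluated in [Sto].

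**1.2. Theorem.** *For $y\in\mathbb T$ we have $\int_{\mathbb T}K(x,y)E_\eta(x)\Delta(x)\,dx=\kappa_\lambda E'_\eta(y)$, where*
$$\kappa_\lambda=\frac{u^{|\lambda|}}{(q,t)_\infty^n}\prod_{i=1}^n\frac{(ac\,q^{\lambda_i}t^{n-i+1})_\infty}{(ac\,q^{\lambda_i}t^{n-i})_\infty}.$$
*In particular $\langle E_\eta,E'^\dagger_\eta\rangle=\kappa_\lambda\langle E'_\eta,E'^\dagger_\eta\rangle'_0$.*

This is the Cauchy formula
$$K(x,y)\sim\sum_\eta\frac{\kappa_\lambda}{\langle E_\eta,E_\eta^\dagger\rangle_0}E_\eta^\dagger(x)E'_\eta(y),$$
read as an identity of biorthogonal Fourier coefficients. We make no claim about pointwise convergence. On symmetric polynomials the integral operator reduces to one of Rains [Ra], who found its eigenvalues there. At $ac=q$, $u^{-|\lambda|}\kappa_\lambda$ is, up to a constant, the reciprocal of the eigenvalue in [MN, Theorem B].

The counterpart for $q=1$ contains $\Omega_A$ as a limit. Let $\xi_i(g,h)$ be the Cherednik operators of type $BC_n$ with short, middle and long multiplicities $g-h,\ k,\ h$ (see §5). In additive coordinates put
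$$\Omega=\prod_i\frac{\cosh x_i\sinh y_i}{\sinh(x_i+y_i)}\cdot\prod_i(\cosh^2x_i)^{-h-\frac12}(\sinh^2y_i)^{k-g-\frac12}\prod_{i,j}(\cosh2y_j-\cosh2x_i)^{-k}.$$

**1.3. Theorem.** *For all $i$ and all $g,h,k$ we have $\xi_i^x(g,h)\,\Omega=\xi_i^y(g-k,h+k)\,\Omega$.*

Symmetrizing a kernel of this kind changes it only by a rational factor. So a product Cauchy formula for a root system $R$ would give a symmetric product kernel which is not of *finite rank*, that is, not a finite sum $\sum f_j(x)g_j(y)$. Our last result excludes this in the exceptional types. The precise definitions are in §§6–7.

**1.4. Theorem.** *Let $R$ be of type $G_2,F_4,E_6,E_7$ or $E_8$.*

1) *Suppose some multiplicity $k_\alpha$ is not an integer. Let $R'$ be any irreducible root system of rank at least $2$, with any multiplicities. If a symmetric product of complex powers of Laurent polynomials intertwines the Heckman–Opdam Laplacians of $R$ and $R'$ up to an additive constant, then it has finite rank.*

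2) *Suppose some $t_\alpha$ is not an integral power of $q_\alpha$. If a symmetric $q$-product intertwines the Macdonald operators of $R$ with parameters $t$ and $t'$, then it is a $q$-periodic function times a function of finite rank.*

Some condition on $k$ is needed: for $R'=R$ and $k=k'=0$ one can symmetrize any rational function of $x/y$.

The argument runs as follows. As in [MN], we test the kernel against one Hecke generator at a time, which gives Theorem 1.1. As in [Sa1], the constants then come from a specialization. The useful point here is that the integral operator does not depend on $b$. For Theorem 1.4 we view the kernel identity as a wave equation and study how its singular hypersurfaces can meet. The resulting constraint resembles Serganova's axiom for isotropic roots, which Sergeev and Veselov [SV] used to construct product solutions.

## 2. Preliminaries

We collect the known results used in §§3–4. Let $\mathcal R$ be the ring of Laurent polynomials in $x$. For $0<i<n$ let $s_i$ exchange $x_i$ and $x_{i+1}$. Let $s_n$ invert $x_n$, and let $s_0$ send $x_1$ to $q/x_1$. Noumi's operators, rescaled, are $T_i=t_i+v_i(s_i-1)$, where $t_0=-a_3a_4/q$, $t_n=-a_1a_2$, $t_i=t$ otherwise, and
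$$v_0=\frac{(1-a_3/x_1)(1-a_4/x_1)}{1-q/x_1^2},\qquad v_i=\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}},\qquad v_n=\frac{(1-a_1x_n)(1-a_2x_n)}{1-x_n^2}.$$
The primed and unprimed parameters give the same $t_i$. We have $T_ix_iT_i=tx_{i+1}$ for $0<i<n$. Also $v_i^\dagger=v_i/t_i$, which gives $T_i^\dagger=T_i^{-1}$. Put
$$Y_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}.$$

**2.1. Proposition** ([Sa2], [Sto]).

1) *The $E_\eta$ form a basis of $\mathcal R$ and are joint eigenfunctions of the $Y_i$. The eigenvalues are monomials in $q,t,t_0t_n$, and they determine $\eta$.*

2) *If $i\ge1$ and $\eta$ pairs negatively with the $i$-th simple root, then $t_iE_{s_i\eta}=(T_i-e)E_\eta$, where the scalar $e$ depends only on $i,\eta,q,t,t_0,t_n$.*

3) *The symmetric Koornwinder polynomial $P_\lambda$ is the unique $W$-invariant combination of the $E_\eta$, $\eta\in W\lambda$, in which $E_\lambda$ has coefficient $1$.*

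Put $[z]_\lambda=\prod_i(zt^{n-i};q)_{\lambda_i}$. We need only the following part of the evaluation formula ([vD], [Sa2]; see [Ra, §4]).

**2.2. Proposition.** *The value $P_\lambda(a_1t^{n-1},\dots,a_1t,a_1)$ equals $a_1^{-|\lambda|}[a_1a_2]_\lambda[a_1a_3]_\lambda[a_1a_4]_\lambda$ times a nonzero factor depending only on $\lambda,q,t$ and $a_1a_2a_3a_4$.*

**2.3. Proposition** (Gustafson [Gu]; see [Ra, Theorem 3.1]). *If $|w_1|,\dots,|w_{2n+2}|<1$ then*
$$\int_{\mathbb T}\frac{\prod_i(x_i^{\pm2})_\infty\prod_{i<j}(x_i^\pm x_j^\pm)_\infty}{\prod_{i,r}(w_rx_i^\pm)_\infty}\,dx=\frac{2^nn!\,(w_1\cdots w_{2n+2})_\infty}{(q)_\infty^n\prod_{r<s}(w_rw_s)_\infty}.$$

## 3. The kernel identity

**3.1. Lemma.** *For $i=0,\dots,n$ we have $T_i^xK=T_i'^{\,y}K$.*

*Proof:* We may discard any factor of $K$ which is invariant under both $s_i^x$ and $s_i^y$. Note that
$$\frac1M=\frac{p_0}{\prod_{i,j}(ux_i^\pm y_j^\pm)_\infty},\qquad p_0=\prod_{i,j}\Big(1-\frac u{x_iy_j}\Big)\prod_{i<j}\Big(1-\frac{ux_j}{y_i}\Big)\Big(1-\frac{uy_j}{x_i}\Big).$$

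Let $0<i<n$, and write $1,2$ for the indices $i,i+1$. One factor remains from each $V$, and two from $p_0$. Up to an invariant monomial their product is
$$\psi=\varphi(x)\varphi(y)(y_1-ux_2)(x_1-uy_2),\qquad\varphi(x)=x_2-tx_1.$$
Now
$$(1+t)(y_1-ux_2)(x_1-uy_2)=(x_1-tx_2)(y_1-ty_2)+B,$$
where $B=t(x_1+x_2)(y_1+y_2)-(1+t)u(x_1x_2+y_1y_2)$ is invariant. Hence $(1+t)\psi=A+B\varphi(x)\varphi(y)$ with $A$ also invariant. Since $T_i\varphi=-\varphi$, both operators send this to $tA-B\varphi(x)\varphi(y)$.

Let $i=n$, and write $x,y$ for $x_n,y_n$. What remains is
$$\psi=(1-ubx)(1-uay)\Big(1-\frac u{xy}\Big).$$
We find $(s_n^x-1)\psi=u(1-x^2)(1-uay)(1-by)/(xy)$, so
$$v_n(x)(s_n^x-1)\psi=\frac u{xy}(1-ax)(1-ubx)(1-uay)(1-by).$$
This expression and $\psi$ are unchanged by $(x,a)\leftrightarrow(y,b)$. Therefore it also equals $v_n'(y)(s_n^y-1)\psi$.

Let $i=0$, and write $x,y$ for $x_1,y_1$. Both $V$'s are invariant, as is $M\cdot(1-uxy/q)$. What remains is $(1-ud/x)(1-uc/y)(1-uxy/q)$. In the variables $q^{1/2}/x$ and $q^{1/2}/y$ this is the previous case, with $q^{-1/2}c$ and $q^{-1/2}d$ in place of $a$ and $b$. ∎

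*Proof:* (of Theorem 1.1) Let $\mathbb T_r$ be the torus on which every $|x_j|=r$. For $q^{1/2}\le r\le1$, the weights $\Delta,\Delta'$ are holomorphic near $\mathbb T_r$ and $K$ is holomorphic near $\mathbb T_r\times\mathbb T_r$. So the pairings may be computed with any such $r$.

Take $r=1$ if $i>0$, and $r=q^{1/2}$ if $i=0$. Then $s_i$ preserves $\mathbb T_r$ and its Haar measure. From the definitions, $v_i\Delta$ is $s_i$-invariant. Thus $T_i$ is symmetric for $\int_{\mathbb T_r}fg\Delta\,dx$ on functions holomorphic near $\mathbb T_r$, and likewise $T_i'$ for $\Delta'$. By the lemma,
$$\langle T_if,g\rangle=\langle f,T_i'g\rangle.\tag{1}$$

The adjoint of $Y_i$ is therefore the reversed word in the $T_j'$, which is $(Y_i'^\dagger)^{-1}$. By Proposition 2.1(1), its eigenvalue on $E'^\dagger_\zeta$ equals that of $Y_i$ on $E_\zeta$. These eigenvalues determine $\zeta$, and the theorem follows. ∎

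## 4. The explicit formulas

For $f\in\mathcal R$ and $y\in\mathbb T$ put
$$If(y)=\int_{\mathbb T}Kf\Delta\,dx=V(y)G(y;ua,uc)\int_{\mathbb T}\frac{f(x)\,\delta(x)\,dx}{M(x,y)\,G(x;a,c)}.$$
This does not involve $b$ or $d$.

**4.1. Lemma.** *We have $IE_\eta=\kappa_\eta E'_\eta$ for constants $\kappa_\eta$ which depend only on $W\eta$. Moreover $IT_i=T_i'I$.*

*Proof:* Since $\Delta'\ne0$ almost everywhere, a continuous function on $\mathbb T$ which is orthogonal to $\mathcal R$ for $\langle\,,\rangle_0'$ is zero. In particular $\langle E'_\eta,E'^\dagger_\eta\rangle_0'\ne0$. Now $\langle If,g\rangle_0'=\langle f,g\rangle$. By Theorem 1.1, for a suitable $\kappa_\eta$ the function $IE_\eta-\kappa_\eta E'_\eta$ is orthogonal to every $E'^\dagger_\zeta$, so it vanishes.

Next, (1) gives $IT_i=T_i'I$. The scalars in Proposition 2.1(2) are the same for both families, so $\kappa_{s_i\eta}=\kappa_\eta$ for $i\ge1$. ∎

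**4.2. Lemma.** *Let $x^\circ_i=1/(at^{n-i})$ and $y^\circ_i=1/(uat^{n-i})$. Then $(If)(y^\circ)=\kappa_0f(x^\circ)$ for all $f\in\mathcal R$.*

*Proof:* Put $\ell(f)=(If)(y^\circ)$. The functions $v_1',\dots,v_n'$ vanish at $y^\circ$, so $\ell\circ T_i=t_i\ell$ for $i\ge1$. In particular $\ell$ kills
$$(T_n-t_n)\mathcal R=(1-ax_n)(x_n^{-1}-ub)\,\mathcal R^{s_n}.$$
But $\ell$ does not depend on $b$, and $\mathcal R=\mathcal R^{s_n}+x_n^{-1}\mathcal R^{s_n}$. Using two values of $b$, we see that $\ell$ kills $(1-ax_n)\mathcal R$. That is, $\ell(x_nf)=x_n^\circ\ell(f)$.

From $T_ix_iT_i=tx_{i+1}$ we get $\ell(x_if)=\ell(x_{i+1}T_i^{-1}f)$. Descending induction gives $\ell(x_if)=x_i^\circ\ell(f)$ for all $i$. Finally $\ell(1)=\kappa_0$. ∎

**4.3. Lemma.** $\displaystyle\kappa_0=\frac{(act^n)_\infty}{(q,t)_\infty^n\,(ac)_\infty}$.

*Proof:* The function $\delta/(MG(x;a,c))$ is the integrand of Proposition 2.3, with parameters $a,c,uy_j^\pm$, multiplied by $p/\pi$. Here
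$$p=p_0\prod_i\Big(1-\frac a{x_i}\Big),\qquad\pi=\prod_{i\le j}\Big(1-\frac1{x_ix_j}\Big)\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big).$$
In the integral we may replace $p/\pi$ by $\sigma/(2^nn!)$, where $\sigma=\sum_{w\in W}w^x(p/\pi)$.

Let $\rho=(n,\dots,1)$, so that $x^\rho\pi$ is the Weyl denominator of type $C_n$. Every exponent of every $x_i$ in $x^\rho p$ lies between $-n$ and $n$. So the antisymmetrization of $x^\rho p$ is proportional to $x^\rho\pi$, and $\sigma$ is independent of $x$.

Take $x=y/u$. The factors $1-u/(x_iy_j)$ kill the terms with a sign change, and the factors $1-ux_j/y_i$ kill the nontrivial permutations. The identity term gives
$$\sigma=\prod_i\Big(1-\frac{ua}{y_i}\Big)\prod_{i<j}\Big(1-\frac t{y_iy_j}\Big)\Big(1-\frac{ty_j}{y_i}\Big).$$
For our parameters, $\prod_r w_r=act^n$ and $\prod_{r<s}(w_rw_s)_\infty=(ac)_\infty(t)_\infty^n\,\sigma\,V(y)G(y;ua,uc)$. The formula for $\kappa_0=I1$ follows. ∎

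*Proof:* (of Theorem 1.2) By Lemma 4.1, $T'_i$ acts on $IP_\lambda$ by $t_i$ for $i\ge1$, so $IP_\lambda$ is symmetric. By Proposition 2.1(3) it equals $\kappa_\lambda P'_\lambda$. The products $a_1a_2$, $a_1a_4$ and $a_1a_2a_3a_4$ agree for the two families. Thus Lemma 4.2 and Proposition 2.2 give
$$\frac{\kappa_\lambda}{\kappa_0}=\frac{P_\lambda(x^\circ)}{P'_\lambda(y^\circ)}=u^{|\lambda|}\frac{[ac]_\lambda}{[tac]_\lambda}.$$
Together with Lemma 4.3, this is the stated formula. ∎

## 5. The differential kernel

Let $\sigma_i$ change the sign of $x_i$, let $s_{ij}$ be the transposition, and put $\bar s_{ij}=\sigma_i\sigma_js_{ij}$. The Cherednik operators are
$$\begin{aligned}\xi_i(g,h)={}&\partial_i+k\sum_{j\ne i}\big[\coth(x_i-x_j)(1-s_{ij})+\coth(x_i+x_j)(1-\bar s_{ij})\big]\\&+(g\coth x_i+h\tanh x_i)(1-\sigma_i)-k\sum_{j\ne i}\big[\operatorname{sgn}(j-i)s_{ij}+\bar s_{ij}\big]-(g+h)\sigma_i.\end{aligned}$$
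We work on the real region where $|y_j|>|x_i|$ for all $i,j$. It is stable under $W\times W$, and the powers in $\Omega$ have positive bases there.

*Proof:* (of Theorem 1.3) The first product in $\Omega$ is invariant under the diagonal action of $W$, and the rest is invariant under $W\times W$. So $s^x\Omega=s^y\Omega$ for each reflection $s$. Put $g'=g-k$ and $h'=h+k$. Since $g'+h'=g+h$, the last two terms of $\xi_i$ cancel between the two sides. Next,
$$\frac{(1-s_{ij})\Omega}\Omega=\frac{\sinh(x_i-x_j)\sinh(y_i-y_j)}{\sinh(x_i+y_j)\sinh(x_j+y_i)}=:\theta,\qquad\frac{(1-\sigma_i)\Omega}\Omega=\frac{2p}{p-r},$$
where $p=\tanh x_i$ and $r=\tanh y_i$. The ratio for $\bar s_{ij}$ is $\theta$ with $x_j,y_j$ negated. Hence the difference of the two sides, divided by $\Omega$, is $Z+k\sum_{j\ne i}[\Phi(x_j,y_j)+\Phi(-x_j,-y_j)]$, where
$$\Phi=\big[\coth(x_i-x_j)-\coth(y_i-y_j)\big]\theta-\coth(x_i+y_j)+\coth(x_j+y_i),$$
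$$Z=-2hp+\frac{2g'}r-2k\frac{1-pr}{p-r}+\Big(\frac gp+hp-\frac{g'}r-h'r\Big)\frac{2p}{p-r}.$$
The identity $\coth A-\coth B=\sinh(B-A)/(\sinh A\sinh B)$ gives $\Phi=0$. Also
$$\tfrac12(p-r)Z=(g-g'-k)+pr(h-h'+k)=0.\qquad∎$$

To recover type $A$, replace $x_i,y_i$ by $x_i-L,y_i+L$ and let $L\to\infty$. Then $\sigma_i\Omega/\Omega$ and $\bar s_{ij}\Omega/\Omega$ tend to $0$. After normalization, $\Omega$ tends to $\Omega_A(e^{-2x},e^{-2y})$ with $\alpha=1/k$, times an exponential of $\sum x_i$ and $\sum y_i$. So the type $A$ Cherednik operators in $x$ and in $y$ agree on $\Omega_A$ up to an additive constant. Exchanging $x$ and $y$ shows that the constant is zero. This is the lemma from which the main theorem of [Sa1] is deduced.

## 6. The exceptional root systems

From now on $R$ is exceptional and $R'$ is irreducible of rank at least $2$. Their Weyl groups are $W,W'$, and they span Euclidean spaces $\mathfrak a,\mathfrak a'$. Let $z=(x,y)$ range over the complex torus $\mathbf T$ whose characters $z^\gamma=x^\mu y^\nu$ are the pairs of weights $\gamma=(\mu,\nu)$. A *coset* is a translate of a subtorus. On $\mathfrak a\oplus\mathfrak a'$ put
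$$[(\mu,\nu),(\mu',\nu')]=(\mu,\mu')-(\nu,\nu').$$
Call $\gamma$ *null* if $[\gamma,\gamma]=0$, and *pure* if exactly one of $\mu,\nu$ is zero.

**6.1. Lemma.**

1) *A real null vector $\gamma\ne0$ has a $W\times W'$-conjugate $\gamma'$ such that $[\gamma,\gamma']\ne0$ and the plane spanned by $\gamma,\gamma'$ contains no pure vector.*

2) *If $0\neq\mu\in\mathfrak a$, each $W$-orbit of roots contains a root $\alpha$, not parallel to $\mu$, with $(\alpha,\mu)>0$.*

*Proof:* Let $\gamma=(\mu,\nu)$, and fix a conjugate $\nu'\ne\pm\nu$ of $\nu$. If (1) fails, then $(\mu,\mu')=(\nu,\nu')$ for every $\mu'\in W\mu$ other than $\pm\mu$. Let $n$ be the rank of $R$. If $-\mu\in W\mu$, this common value is $0$, so $W\mu$ consists of an orthogonal basis and its negative. Otherwise the points of $W\mu$ are equidistant, so there are at most $n+1$ of them. In both cases $|W|\le2^nn!$. But the exceptional groups have orders
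$$12>8,\quad1152>384,\quad51840>46080,\quad2903040>645120,\quad696729600>10321920.$$

For (2), each orbit is a root system of type $A_2$, $D_4$ or $E$. It contains a root pairing positively with $\mu$. If that root is parallel to $\mu$, write it as a sum of two roots of the orbit and take either summand. ∎

The Heckman–Opdam Laplacian is $\mathcal L=\nabla_x^2+\sum_{\alpha>0}k_\alpha\coth(\alpha/2)\partial_\alpha$ in logarithmic coordinates, and $\mathcal L'$ is the analogous operator in $y$. In Theorem 1.4(1), $K$ is a finite product of complex powers of Laurent polynomials on $\mathbf T$, the form $dK/K$ is $W\times W'$-invariant, and $(\mathcal L-\mathcal L')K$ is a constant multiple of $K$.

Multiply $K$ by $\prod_{\alpha>0}\sinh^{k_\alpha}(\alpha/2)$ and by its analog for $R'$. By the standard conjugation, the resulting product $\Psi$ satisfies
$$\Box\Psi=Q\Psi,\qquad\Box=\nabla_x^2-\nabla_y^2.\tag{2}$$
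Here $Q$ has poles only on the *mirrors*, which are the components of $x^\alpha=1$ and $y^\beta=1$ for roots $\alpha,\beta$.

Let $e(D)$ be the exponent of $\Psi$ along an irreducible hypersurface $D$. It is $W\times W'$-invariant. On the mirror of $\alpha\in R$ the indicial equation gives $e\in\{k_\alpha,1-k_\alpha\}$. Call $D$ *singular* if it is not a mirror and $e(D)\notin\{0,1,2,\dots\}$. To prove that $K$ has finite rank, it suffices to show that no $D$ is singular.

For $D=\{F=0\}$, let $S$ be the identity component of the stabilizer of $D$ in $\mathbf T$. We take $F$ to be $S$-invariant. The conormals of $D$ span the annihilator $U$ of $\operatorname{Lie}S$, because a constant vector field tangent to $D$ preserves $D$. Let $X_F$ be the vector field dual to $dF$ under $[\,,]$. The *ray* through a smooth point $p\in D$ is the curve $p\exp(sX_F(p))$.

**6.2. Lemma.** *A singular $D$ contains its rays, and $[U,U]=0$. In particular $\Box F=[dF,dF]=0$ identically.*

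*Proof:* The most singular term of (2) gives $[dF,dF]=0$ on $D$. So $X_F$ is tangent to $D$. The derivative of $X_F$ along itself is dual to $\frac12d[dF,dF]$, and is therefore proportional to $X_F$ on $D$. Hence its integral curves in $D$ are rays.

The Zariski closure of the ray through $p$ is $pS_p$ for a subtorus $S_p$. For a fixed subtorus $S_0$, the conditions $pS_0\subset D$ and $X_F(p)\in\operatorname{Lie}S_0$ are closed in $p$. There are countably many subtori, so one $S_0$ works for all $p$. Thus every conormal annihilates every $X_F(p)$, which says that $[U,U]=0$. The exponents of $F$ lie in $U$, and the last assertion follows. ∎

**6.3. Lemma.** *Let $D,D'$ be singular with nonintegral exponents $e,e'$. Let $C$ be a component of $D\cap D'$ on which $[dF,dF']\not\equiv0$. Then $C$ lies in a mirror.*

*Proof:* At a general point of $C$ the conormal plane is spanned by $dF$ and $dF'$, and these are its only null directions.

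Let $D''\supset C$ be singular. If $C$ were $S''$-stable, this plane would lie in $U''$, contrary to Lemma 6.2. So $S''C$ is dense in $D''$, and $D''$ is smooth at general points of $C$. Its conormal there is null, say proportional to $dF$. The rays of $D$ through $C$ then lie in $D''$. They are transversal to $D'$, so they sweep out an open part of $D$, and $D''=D$.

Suppose $C$ lies in no mirror. Then near a general point of $C$, $Q$ is holomorphic and $\Psi=F^eF'^{e'}h$ with $h$ holomorphic. Use $F,F'$ as two of the local coordinates, and let $h_0$ be the part of $h$ of lowest degree in them. The lowest part of (2) is $\partial_F\partial_{F'}(F^eF'^{e'}h_0)=0$. This is impossible, since $e,e'\notin\mathbb Z$. ∎

*Proof:* (of Theorem 1.4(1)) First let $D$ be singular with $e(D)\notin\mathbb Z$. Put $D'=(w,1)D$, where $w\in W$ is a Coxeter element. Since $w$ fixes no nonzero vector and $U$ contains no real pure vector, $U\cap U'=0$. For a nonzero real $(\mu,\nu)\in U$ we have $[(\mu,\nu),(w\mu,\nu)]=(\mu,w\mu)-|\mu|^2<0$, so $[U,U']\ne0$.

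The map $\mathbf T\to\mathbf T/S\times\mathbf T/S'$ is onto. Hence $D\cap D'$ has a component $C$ which dominates $D/S\times D'/S'$, and $[dF,dF']\not\equiv0$ on $C$. By Lemma 6.3 some fixed root is a combination of $dF$ and $dF'$ along $C$. Both coefficients are nonzero, because roots are not null. As $U\cap U'=0$, the direction of $dF$ is constant. Thus $D$ is a coset $z^\gamma=\text{const}$ with $\gamma$ null.

Now take the conjugate of $D$ given by Lemma 6.1(1). It meets $D$. The conormal plane of the intersection contains no pure vector, so no component lies in a mirror. This contradicts Lemma 6.3. Hence all exponents off the mirrors are integers.

Finally let $D$ be singular with $e=e(D)$ a negative integer. Write $\Psi=F^eh$. By (2) and Lemma 6.2, $[dF,dh]=0$ on $D$, so $h$ is constant along a general ray. Pick a nonzero real $(\mu,\nu)\in U$, and choose $\alpha$ as in Lemma 6.1(2) with $k_\alpha\notin\mathbb Z$.

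Since $x^\alpha$ is nonconstant on $S$, some component $C$ of $D\cap\{x^\alpha=1\}$ has $SC$ dense in $D$. The rays through general points of $C$ cross the mirror transversally and sweep out an open part of $D$. At the crossing, this mirror contributes a nonintegral exponent to $h$. As $h$ is constant on the ray, a second mirror must contain $C$.

So $C$ is a coset whose conormal plane is spanned by $(\alpha,0)$ and another root. Then $D=SC$ is a coset, and $(\mu,\nu)$ lies in this plane. Since $(\mu,\nu)$ is null, $\mu$ is parallel to $\alpha$, a contradiction. ∎

## 7. The difference case

Now let $R'=R$. Macdonald's theory, twisted or untwisted, provides a translation lattice $\Lambda$ of finite index in the coroot lattice, positive integral powers $q_\alpha$ of $q$, and shifts $\tau_\omega x^\mu=q^{(\mu,\omega)}x^\mu$. For $\lambda\in\Lambda$, the Macdonald operator $H_\lambda$ is the restriction of $\sum_{\omega\in W\lambda}Y^\omega$ to symmetric functions. We use the following standard description ([Ch], [Ma, §4.4]).

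We have $H_\lambda=\sum_\omega A_\omega(x)\tau_\omega$, where $\omega\in\Lambda$ lies in the convex hull of $W\lambda$. The denominators of the $A_\omega$ are products of factors $1-cx^\alpha$. For $\omega\in W\lambda$, up to a nonzero constant,
$$A_\omega=\prod_{(\alpha,\omega)>0}\frac{(t_\alpha x^\alpha;q_\alpha)_{m_\alpha}}{(x^\alpha;q_\alpha)_{m_\alpha}},\qquad q_\alpha^{m_\alpha}=q^{(\alpha,\omega)}.\tag{3}$$

Put $\Gamma=\Lambda\times\Lambda$, so that $\tau_lz^\gamma=q^{\gamma(l)}z^\gamma$ for $l\in\Gamma$. A *$q$-product* is a nonzero rational function times finitely many factors $(cz^\gamma;q^d)_\infty^{\pm1}$ with $\gamma(\Gamma)\subset d\mathbb Z$. By factoring, we may take $\gamma$ primitive and $\gamma(\Gamma)=d\mathbb Z$. In Theorem 1.4(2), $K$ is a $W\times W$-invariant $q$-product with $H^x_\lambda K=H_\lambda'^{\,y}K$ for all $\lambda$, and "$q$-periodic" means $\Gamma$-invariant.

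**7.1. Lemma.** *Let $v$ be a valuation which is zero on monomials and on all $1-cx^\alpha$ and $1-cy^\alpha$. Suppose $v(\tau_lK)$ attains its minimum, on the set $Z\subset\Gamma$, and that a nonzero weight $\gamma=(\mu,\nu)$ is bounded above on $Z$. Then $\gamma$ is null.*

*Moreover, let $l$ maximize $\gamma$ on $Z$, and choose $N>0$ with $\lambda=-N\mu\in\Lambda$. Then $l+l_0\in Z$, where $l_0=(N\mu,-N\nu)$. If $l=0$, then modulo terms of positive valuation*
$$\tau_{l_0}K/K\equiv A_\lambda(q^{-\lambda}x)\big/A'_{-N\nu}(y).\tag{4}$$

*Proof:* By symmetry assume $|\mu|\ge|\nu|$. Apply $\tau_{l-(\lambda,0)}$ to $H_\lambda^xK=H_\lambda'^{\,y}K$. All coefficients have valuation $\ge0$, and the coefficient of $\tau_lK$ on the left has valuation $0$. So some other term $\tau_{l'}K$ has $l'\in Z$.

For the other terms on the left, $\gamma(l'-l)=N|\mu|^2+(\mu,\omega)>0$. For those on the right,
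$$\gamma(l'-l)=N|\mu|^2+(\nu,\omega)\ge N|\mu|(|\mu|-|\nu|)\ge0.$$
This is zero only if $|\mu|=|\nu|$ and $\omega=-N\nu\in W\lambda$. So these conditions hold, and exactly two terms have minimal valuation. ∎

Call an irreducible hypersurface $D$ *mixed* if it is not defined by an equation in $x$ alone or in $y$ alone. The lemma then applies to $v=\operatorname{ord}_D$. Put $m_D(l)=\operatorname{ord}_D\tau_lK$, and let $\Gamma_D$ be the stabilizer of $D$ in $\Gamma$. It is saturated, since the Zariski closure of $q^{\mathbb Zl}$ is connected.

If $D$ is not a coset, then $m_D=0$ outside finitely many classes modulo $\Gamma_D$, and we call $0$ its *generic value*. If $D$ is a coset $z^\gamma=c$, then $m_D$ depends only on $\gamma(l)$. It is constant for $\gamma(l)\gg0$ and for $\gamma(l)\ll0$. When these two *end values* agree, we call their common value generic.

**7.2. Lemma.** *The end values agree for every mixed coset $D$.*

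*Proof:* Suppose not, and choose the sign of $\gamma$ so that the value for $\gamma(l)\gg0$ is the larger one. By Lemma 7.1, $\gamma$ is null. Let $\gamma',D'$ be the conjugates given by Lemma 6.1(1), and let $C$ be a component of $D\cap D'$. Then $\gamma+\gamma'$ is not null, and every hypersurface containing $C$ is mixed.

We claim that for any third hypersurface $D''\supset C$, the function $m_{D''}$ has a generic value, which is also its minimum. If $D''$ is a coset, its conormal is not null. By Lemma 7.1, the minimum is then attained at both ends. If $D''$ is not a coset, then $\gamma$ and $\gamma'$ vanish on $\Gamma_{D''}$. Indeed, otherwise $D''$ would be the closure of $q^{\mathbb Zl}C$ for some $l$, which is a coset. A negative minimum would therefore contradict Lemma 7.1 for $\gamma+\gamma'$. This proves the claim.

Let $v$ be the lexicographic valuation given by the order along $D$, followed by the order along $C$ of the leading coefficient. Then
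$$v(\tau_lK)=\Big(m_D(l),\ m_{D'}(l)+\sum_{D''}i(D'')\,m_{D''}(l)\Big),$$
where the $i(D'')$ are positive intersection multiplicities.

The sum is bounded below by the corresponding sum of generic values. On each level set of $\gamma$ it equals this bound once $\gamma'(l)\ll0$. For the finitely many relevant cosets $D''$, this holds because their conormals are not parallel to $\gamma$. For the others, it holds because each non-coset component of the divisor of $K$ meets a fixed translate of $D$ in finitely many components.

Hence $v(\tau_lK)$ attains its minimum, and both $\gamma$ and $\gamma'$ are bounded above where it does. This contradicts Lemma 7.1 for $\gamma+\gamma'$. ∎

**7.3. Lemma.** *For every mixed $D$, the generic value of $m_D$ is its minimum.*

*Proof:* Otherwise $Z$ is a finite union of classes modulo $\Gamma_D$. Choose a nonzero weight $\gamma=(\mu,\nu)$ which vanishes on $\Gamma_D$ and separates these classes. Apply Lemma 7.1, translating $D$ so that $l=0$. Since $\gamma(l_0)=0$, we get $l_0\in\Gamma_D$, and (4) holds on $D$. The one-dimensional subtorus $S$ through $q^{l_0}$ preserves $D$.

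By Lemma 6.1(2), choose $\alpha$ not parallel to $\mu$, with $(\alpha,\lambda)>0$ and $t_\alpha\notin q_\alpha^{\mathbb Z}$. As $x^\alpha$ is nonconstant on $S$, the hypersurface $x^\alpha=1$ meets $D$, transversally at general points. Let $C$ be a component of the intersection, and put $C_j=q^{jl_0}C$.

No character $y^\beta$ with $\beta\ne0$, and no $x^\beta$ with $\beta$ not parallel to $\alpha$, is constant on $C$. For otherwise $C$ and $D=SC$ would be cosets, and $\gamma$ would have $\mu$ parallel to $\alpha$ or $\nu=0$.

We sum over $j\in\mathbb Z$ the orders along $C_j$ of the two sides of (4). By (3), the right side has one simple pole and no zero among the $C_j$. So its sum is $-1$.

On the left the sum telescopes to
$$\lim_{j\to\infty}\ \sum_{D''\supset C,\ D''\ne D}i(D'')\big[m_{D''}(jl_0)-m_{D''}(-jl_0)\big].$$
A hypersurface other than $D$ contains only finitely many $C_j$, so non-cosets do not contribute. Mixed cosets contribute $0$ by Lemma 7.2. The only remaining coset is $x^\alpha=1$. Its end values agree, because $K$ is invariant under $s_\alpha^x$. So the left sum is $0$, a contradiction. ∎

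*Proof:* (of Theorem 1.4(2)) By Lemmas 7.2 and 7.3, $K$ is $\Theta f(x)g(y)$ times a Laurent polynomial. Here
$$\Theta=\prod_j\big(c_jz^{\gamma_j},\,q^{d_j}c_j^{-1}z^{-\gamma_j};q^{d_j}\big)_\infty^{m_j}$$
accounts for the generic values on the mixed cosets. Its divisor is $W\times W$-invariant. So the tensor $\sum m_j\gamma_j\otimes\gamma_j/d_j$ is invariant, and it has no component mixing $\mathfrak a$ and $\mathfrak a'$. This tensor gives the exponents of the monomials $\tau_l\Theta/\Theta$. Thus shifts of $x$ multiply $\Theta$ by functions of $x$ alone, and similarly for $y$. For general $x_0,y_0$ the function $\Theta(x,y)/(\Theta(x,y_0)\Theta(x_0,y))$ is therefore $q$-periodic, and the theorem follows. ∎

## References

[Ch] Cherednik, I.: Double affine Hecke algebras and Macdonald's conjectures. *Ann. of Math.* **141** (1995), 191–216

[FKMO] Feigin, E.; Khoroshkin, A.; Makedonskyi, I.; Orr, D.: Peter–Weyl theorem for Iwahori groups and highest weight categories. arXiv:2307.02124

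[FL] Fu, A.; Lascoux, A.: Non-symmetric Cauchy kernels for the classical groups. arXiv:math/0612828

[Gu] Gustafson, R.: Some $q$-beta and Mellin–Barnes integrals on compact Lie groups and Lie algebras. *Trans. Amer. Math. Soc.* **341** (1994), 69–119

[HL] Hallnäs, M.; Langmann, E.: A unified construction of generalised classical polynomials associated with operators of Calogero–Sutherland type. arXiv:math-ph/0703090

[KNS] Komori, Y.; Noumi, M.; Shiraishi, J.: Kernel functions for difference operators of Ruijsenaars type and their applications. *SIGMA* **5** (2009), 054

[Ma] Macdonald, I.: Affine Hecke Algebras and Orthogonal Polynomials. Cambridge: Cambridge University Press 2003

[MN] Mimachi, K.; Noumi, M.: A reproducing kernel for nonsymmetric Macdonald polynomials. *Duke Math. J.* **91** (1998), 621–634

[Ra] Rains, E.: A difference-integral representation of Koornwinder polynomials. arXiv:math/0409437

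[Sa1] Sahi, S.: A new scalar product for nonsymmetric Jack polynomials. *IMRN* (1996), no. 20, 997–1004

[Sa2] Sahi, S.: Nonsymmetric Koornwinder polynomials and duality. *Ann. of Math.* **150** (1999), 267–282

[Sto] Stokman, J.: Koornwinder polynomials and affine Hecke algebras. *IMRN* (2000), no. 19, 1005–1042

[SV] Sergeev, A.; Veselov, A.: Deformed quantum Calogero–Moser problems and Lie superalgebras. *Comm. Math. Phys.* **245** (2004), 249–278

[vD] van Diejen, J. F.: Self-dual Koornwinder–Macdonald polynomials. *Invent. Math.* **126** (1996), 319–339
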